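\documentclass{amsart}

\usepackage{amssymb}

\def\R{{\mathbb {R}}}
\def\N{{\mathbb {N}}}
\def\D{{\mathcal {D}}}
\def\T{{\mathcal {T}}}
\def\ve{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\parskip 3pt

\title[A short proof of fractional concentration-compactness]{A short proof of the concentration-compactness principle for fractional order Sobolev spaces in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35R11, 46E35, 35B33}

\keywords{Concentration-compactness principle; loss of mass at infinity; fractional Sobolev spaces}

\begin{abstract}
We give a short proof of the concentration-compactness principle in $\D^{s,p}(\R^n)$, with loss of mass at infinity, of Fern\'andez Bonder, Saintier and Silva. The proof rests on one inequality between the limit measures, valid on every Borel subset of $\R^n\cup\{\infty\}$. It needs neither the Brezis--Lieb lemma nor any decay or scaling estimate for cut-off functions. As an application we recover the quantization of mass for Palais--Smale sequences of critical equations with the fractional $p$-Laplacian.
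\end{abstract}

\maketitle

\section{Introduction.}

Nonlocal equations with critical growth have been studied intensively over the last decade. A model problem is
\begin{equation}\label{equation}
(-\Delta_p)^s u = h(x)|u|^{q-2}u + K(x)|u|^{p^*_s-2}u \qquad\text{in }\R^n,
\end{equation}
where $(-\Delta_p)^s$ is the fractional $p$-Laplacian, $sp<n$ and $p\le q<p^*_s:=np/(n-sp)$. As in the local problem of Brezis and Nirenberg \cite{BN}, approximate solutions need not converge, because their mass can concentrate at points or escape to infinity.

For $s=1$, concentration at points was described by Lions \cite{Lions}, and the masses at infinity appear in \cite{BTW, BCS, Chabrowski}. In the fractional setting, Palatucci and Pisante \cite{PP} treated $p=2$, and Mosconi and Squassina \cite[Theorem 2.5]{MS} treated $p>1$ in bounded domains. The principle in the whole space is due to Fern\'andez Bonder, Saintier and Silva \cite[Theorem 1.1]{FBSS}; see also Ambrosio \cite[Lemma 2.3]{Ambrosio}. It has since been extended to variable exponents \cite{HK} and to magnetic operators \cite{BB}.

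The purpose of this note is to give a simpler proof of this principle.

\medskip

We first fix the notation. Throughout, $0<s<1\le p<n/s$. The nonlocal gradient and the Gagliardo seminorm of a function $v$ are given by
$$
|D^s v(x)|^p=\int_{\R^n}\frac{|v(x+z)-v(x)|^p}{|z|^{n+sp}}\,dz,
\qquad
[v]_{s,p}^p=\int_{\R^n}|D^s v|^p\,dx .
$$
We write $\|\cdot\|_t$ for the norm of $L^t(\R^n)$, and $\|fD^sv\|_p$ for the $L^p$ norm of $f\,|D^sv|$. The completion of $C_c^\infty(\R^n)$ with respect to $[\,\cdot\,]_{s,p}$ is the space
$$
\D^{s,p}(\R^n)=\{v\in L^{p^*_s}(\R^n)\colon [v]_{s,p}<\infty\},
$$
and the Sobolev inequality
\begin{equation}\label{Sobolev}
S^{\frac1p}\|v\|_{p^*_s}\le [v]_{s,p},\qquad v\in\D^{s,p}(\R^n),
\end{equation}
holds with a best constant $S>0$; see \cite{BGV}. These are the only facts about fractional spaces that we use. Weak convergence of measures is tested against $C_c(\R^n)$.

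\medskip

The result is the following.

\begin{teo}\label{main}
Let $u_k\rightharpoonup u$ weakly in $\D^{s,p}(\R^n)$. Along a subsequence, there are bounded measures $\mu$ and $\nu$ such that
\begin{equation}\label{limits}
|D^su_k|^p\,dx\rightharpoonup\mu,\qquad |u_k|^{p^*_s}\,dx\rightharpoonup\nu .
\end{equation}
Whenever \eqref{limits} holds, there are an at most countable set $I$, distinct points $x_i\in\R^n$ and positive numbers $\mu_i,\nu_i$, $i\in I$, such that
\begin{align}
&\mu\ge |D^su|^p\,dx+\sum_{i\in I}\mu_i\delta_{x_i},\label{mu}\\
&\nu=|u|^{p^*_s}\,dx+\sum_{i\in I}\nu_i\delta_{x_i},\label{nu}\\
&S^{\frac1p}\nu_i^{\frac1{p^*_s}}\le\mu_i^{\frac1p}\qquad\text{for all } i\in I.\label{atoms}
\end{align}
Moreover, the quantities
$$
\mu_\infty=\lim_{R\to\infty}\limsup_{k\to\infty}\int_{|x|>R}|D^su_k|^p\,dx,
\qquad
\nu_\infty=\lim_{R\to\infty}\limsup_{k\to\infty}\int_{|x|>R}|u_k|^{p^*_s}\,dx
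$$
satisfy
\begin{align}
&\limsup_{k\to\infty}\int_{\R^n}|D^su_k|^p\,dx=\mu(\R^n)+\mu_\infty,\label{total.mu}\\
&\limsup_{k\to\infty}\int_{\R^n}|u_k|^{p^*_s}\,dx=\nu(\R^n)+\nu_\infty,\label{total.nu}\\
&S^{\frac1p}\nu_\infty^{\frac1{p^*_s}}\le\mu_\infty^{\frac1p}.\label{infinity}
\end{align}
\end{teo}

The passage to a subsequence in \eqref{limits} is implicit in \cite{FBSS}, and it cannot be avoided: for $p>1$, interlace the zero sequence with a concentrating one. No further extraction is made.

The proofs in \cite{FBSS} and \cite{Ambrosio} obtain \eqref{nu} from the Rellich--Kondrachov theorem, Lions' lemma on reverse H\"older inequalities \cite[Lemma I.2]{Lions} and the Brezis--Lieb lemma \cite{BL}. They then prove \eqref{atoms} and \eqref{infinity} separately, with cut-off functions that shrink to a point or recede to infinity. The nonlocal gradients of these cut-offs are not compactly supported, and most of the work goes into estimating them. In \cite{FBSS} this takes scaling and decay estimates and a dyadic decomposition; in \cite{Ambrosio} it takes two decompositions of $\R^{2n}$.

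We replace all of this by one inequality. Give the point $\infty$ the masses $\mu_\infty$ and $\nu_\infty$, and put $\mu_u=|D^su|^p\,dx$ and $\nu_u=|u|^{p^*_s}\,dx$. Then, for every Borel set $E\subset\R^n\cup\{\infty\}$,
\begin{equation}\label{key}
S^{\frac1p}\left|\nu(E)^{\frac1{p^*_s}}-\nu_u(E)^{\frac1{p^*_s}}\right|\le \mu(E)^{\frac1p}+\mu_u(E)^{\frac1p}.
\end{equation}
This comes from \eqref{Sobolev} applied to $\phi\,(u_k-u)$ for a \emph{fixed} $\phi$. The gradient of $\phi$ disappears as $k\to\infty$, so $\phi$ can then be replaced by a characteristic function. When $E$ is a point, \eqref{key} is \eqref{atoms} or \eqref{infinity}. Summed over a fine partition, it gives \eqref{nu}.

Several ingredients are borrowed. Working with $u_k-u$ goes back to Lions \cite{Lions}; for the mass at infinity see \cite[Lemma 1.40]{Willem}. Treating $\infty$ as one more point is folklore. The averaging in Lemma \ref{product} is the usual regularization step in the proof of the Rellich--Kondrachov theorem. Partitioning into sets of small mass is a known way to prove Lions' lemma. It is used for a local anisotropic problem in \cite[Section 5]{CSS}, where atoms are also compared by Minkowski's inequality. What we have not found in the literature is the two-sided inequality \eqref{key} for $\mu$ and $\nu$ themselves, and its use in place of the Brezis--Lieb lemma.

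Section 2 contains the complete proof. Section 3 is an application and is not needed for it.

\section{Concentration compactness principle}

From now on we write $p^*=p^*_s$ and $X=\R^n\cup\{\infty\}$. Our test functions are
$$
\T=\{\phi=c+\psi\colon c\in\R,\ \psi\in C_c^\infty(\R^n)\},\qquad \phi(\infty):=c .
$$
We need two lemmas. The first one localizes the Sobolev inequality.

\begin{lema}\label{product}
Let $v_k\rightharpoonup0$ weakly in $\D^{s,p}(\R^n)$ and let $\phi\in\T$. Then $\|v_kD^s\phi\|_p\to0$ and
\begin{equation}\label{local}
S^{\frac1p}\|\phi v_k\|_{p^*}\le[\phi v_k]_{s,p}\le\|\phi D^sv_k\|_p+o(1).
\end{equation}
\end{lema}

\begin{proof}
Since $\|\phi(\cdot+z)-\phi\|_t\le C\min\{1,|z|\}$ for $t=p$ and $t=\infty$, we have $|D^s\phi|\in L^p\cap L^\infty$. Fix $r>0$ and let $\bar v_k(x)$ be the mean of $v_k$ on $B_r(x)$. By Jensen's inequality,
$$
|v_k(x)-\bar v_k(x)|^p\le\frac1{|B_r|}\int_{|z|<r}|v_k(x+z)-v_k(x)|^p\,dz\le\frac{r^{sp}}{|B_1|}\,|D^sv_k(x)|^p .
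$$
As $|D^s\phi|$ and $[v_k]_{s,p}$ are bounded, it follows that
$$
\|v_kD^s\phi\|_p\le\|\bar v_kD^s\phi\|_p+Cr^s,
$$
with $C$ independent of $k$ and $r$. By \eqref{Sobolev}, $v_k\rightharpoonup0$ in $L^{p^*}$. Hence $\bar v_k\to0$ pointwise, and $|\bar v_k|\le|B_r|^{-1/p^*}\|v_k\|_{p^*}$ is bounded. By dominated convergence $\|\bar v_kD^s\phi\|_p\to0$. Since $r$ is arbitrary, $\|v_kD^s\phi\|_p\to0$.

Next, Minkowski's inequality and the identity
\begin{equation}\label{Leibniz}
(\phi v_k)(x)-(\phi v_k)(y)=\phi(x)\big(v_k(x)-v_k(y)\big)+v_k(y)\big(\phi(x)-\phi(y)\big)
\end{equation}
give $[\phi v_k]_{s,p}\le\|\phi D^sv_k\|_p+\|v_kD^s\phi\|_p$. Thus $\phi v_k\in\D^{s,p}(\R^n)$, and \eqref{local} follows from \eqref{Sobolev}.
\end{proof}

The second lemma says that the mass lost at infinity behaves like an atom.

\begin{lema}\label{extension}
Let $f_k\ge0$ be bounded in $L^1(\R^n)$, with $f_k\,dx\rightharpoonup m$. Extend $m$ to $X$ by setting $m(\{\infty\})=\lim_{R\to\infty}\limsup_{k\to\infty}\int_{|x|>R}f_k\,dx$. If $g\ge0$ is continuous and equal to a constant $g(\infty)$ outside a compact set, then
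$$
\limsup_{k\to\infty}\int_{\R^n}gf_k\,dx=\int_Xg\,dm .
$$
\end{lema}

\begin{proof}
All but countably many spheres $\{|x|=R\}$ are $m$-null. For such $R$, if it is large enough, weak convergence gives
$$
\limsup_{k\to\infty}\int_{\R^n}gf_k\,dx=\int_{|x|\le R}g\,dm+g(\infty)\limsup_{k\to\infty}\int_{|x|>R}f_k\,dx .
$$
Let $R\to\infty$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The densities in \eqref{limits} are bounded in $L^1$, so \eqref{limits} holds along a subsequence by weak-$*$ compactness. Assume \eqref{limits}, and extend $\mu$ and $\nu$ to $X$ as in Lemma \ref{extension}. That lemma with $g=1$ gives \eqref{total.mu} and \eqref{total.nu}. Recall that $\mu_u=|D^su|^p\,dx$ and $\nu_u=|u|^{p^*}dx$. These measures give no mass to points of $X$.

\emph{Step 1: proof of \eqref{key}.} Let $\phi\in\T$. The map $v\mapsto\|\phi D^sv\|_p$ is a continuous seminorm on $\D^{s,p}(\R^n)$, so it is weakly lower semicontinuous. By Lemma \ref{extension},
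\begin{equation}\label{lsc}
\|\phi\|_{L^p(\mu_u)}\le\|\phi\|_{L^p(\mu)} .
\end{equation}
Lemma \ref{product} with $v_k=u_k-u$, and the triangle inequality on both sides, give
$$
S^{\frac1p}\Big|\|\phi u_k\|_{p^*}-\|\phi u\|_{p^*}\Big|
\le S^{\frac1p}\|\phi v_k\|_{p^*}
\le\|\phi D^su_k\|_p+\|\phi D^su\|_p+o(1).
$$
We take upper limits, using $|\limsup a_k-b|\le\limsup|a_k-b|$ and Lemma \ref{extension}, and obtain
\begin{equation}\label{key.phi}
S^{\frac1p}\Big|\|\phi\|_{L^{p^*}(\nu)}-\|\phi\|_{L^{p^*}(\nu_u)}\Big|\le\|\phi\|_{L^p(\mu)}+\|\phi\|_{L^p(\mu_u)} .
\end{equation}

The measure $\lambda=\mu+\nu+\mu_u+\nu_u$ is finite and $p<p^*$, so these four norms are continuous on $L^{p^*}(X,\lambda)$. Moreover, $\T$ is dense in this space: given $f$, take $c=f(\infty)$ and approximate $f-c$ in $L^{p^*}(\R^n,\lambda)$ by functions in $C_c^\infty(\R^n)$. Therefore \eqref{lsc} and \eqref{key.phi} hold for $\phi=\chi_E$, for every Borel set $E\subset X$. This proves $\mu_u\le\mu$ and \eqref{key}.

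\emph{Step 2: points.} For $E=\{x\}$ with $x\in X$, inequality \eqref{key} reads
\begin{equation}\label{point}
S^{\frac1p}\nu(\{x\})^{\frac1{p^*}}\le\mu(\{x\})^{\frac1p}.
\end{equation}
The case $x=\infty$ is \eqref{infinity}. Let $\{x_i\}_{i\in I}$ be the points of $\R^n$ with $\nu_i:=\nu(\{x_i\})>0$; there are at most countably many. Put $\mu_i=\mu(\{x_i\})$. Then \eqref{point} gives \eqref{atoms}, and in particular $\mu_i>0$. Since $\mu\ge\mu_u$ and $\mu_u$ vanishes on $\{x_i\}_{i\in I}$, we also get \eqref{mu}.

\emph{Step 3: sets without atoms.} Let $A$ be the countable set of points of $\R^n$ with positive $\mu$-mass. Let $E\subset\R^n\setminus A$ be a Borel set and let $\ve>0$. Each point of $E$ lies in an open ball of $\mu$-measure less than $\ve$, and countably many of these balls cover $E$. So $E$ is a disjoint union of Borel sets $E_j$, $j\in\N$, with $\mu(E_j)<\ve$. By the triangle inequality in $\ell^{p^*}$, and then \eqref{key} with $\mu_u\le\mu$,
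\begin{align*}
\Big|\nu(E)^{\frac1{p^*}}-\nu_u(E)^{\frac1{p^*}}\Big|^{p^*}
&\le\sum_j\Big|\nu(E_j)^{\frac1{p^*}}-\nu_u(E_j)^{\frac1{p^*}}\Big|^{p^*}\\
&\le C\sum_j\mu(E_j)^{\frac{p^*}p}\le C\ve^{\frac{p^*}p-1}\mu(E),
\end{align*}
where $C=(2S^{-1/p})^{p^*}$. Letting $\ve\to0$, we find that $\nu=\nu_u$ on $\R^n\setminus A$. On the countable set $A$, which contains every $x_i$, we have $\nu_u=0$ and $\nu=\sum_{i\in I}\nu_i\delta_{x_i}$. This is \eqref{nu}.
\end{proof}

\section{Application to critical equations in $\R^n$.}

In \cite[Section 3]{FBSS} the estimates for rescaled cut-offs are used a second time, to relate $\mu$ and $\nu$ along Palais--Smale sequences. They can be avoided there as well.

Let $1<p\le q<p^*$. Assume that $K\ge0$ is continuous with a finite limit $K(\infty)$ at infinity, and that $h\ge0$ is a locally integrable weight for which $\D^{s,p}(\R^n)$ embeds compactly in $L^q(h\,dx)$. A Palais--Smale sequence for \eqref{equation} satisfies
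\begin{multline}\label{PS}
\iint_{\R^n\times\R^n}\frac{|u_k(x)-u_k(y)|^{p-2}(u_k(x)-u_k(y))(w_k(x)-w_k(y))}{|x-y|^{n+sp}}\,dxdy\\
=\int_{\R^n}h|u_k|^{q-2}u_kw_k\,dx+\int_{\R^n}K|u_k|^{p^*-2}u_kw_k\,dx+o(1)
\end{multline}
for every bounded sequence $\{w_k\}_{k\in\N}\subset\D^{s,p}(\R^n)$.

\begin{prop}
Let $u_k\rightharpoonup u$ in $\D^{s,p}(\R^n)$ satisfy \eqref{limits} and \eqref{PS}. Then $\mu(\{x\})=K(x)\nu(\{x\})$ for every $x\in X$. Consequently, if $\nu(\{x\})>0$, then $K(x)>0$ and $\nu(\{x\})\ge (S/K(x))^{\frac n{sp}}$.
\end{prop}

\begin{proof}
Let $0\le\phi\in\T$, $v_k=u_k-u$ and $w_k=\phi v_k$. The sequence $w_k$ is bounded by \eqref{local}. By \eqref{Leibniz} and H\"older's inequality, the left side of \eqref{PS} differs from $\int\phi|D^su_k|^p\,dx$ by at most
$$
[u_k]_{s,p}^{p-1}\big(\|\phi D^su\|_p+\|v_kD^s\phi\|_p\big).
$$
On the right side, the first integral tends to $0$ by compactness. The second differs from $\int K\phi|u_k|^{p^*}dx$ by at most $\|K\|_\infty\|u_k\|_{p^*}^{p^*-1}\|\phi u\|_{p^*}$. Lemma \ref{extension} applies to $g=K\phi$ by uniform approximation. Together with Lemma \ref{product}, it gives
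$$
\left|\int_X\phi\,d\mu-\int_XK\phi\,d\nu\right|\le C\big(\|\phi\|_{L^p(\mu_u)}+\|\phi\|_{L^{p^*}(\nu_u)}\big),
$$
with $C$ independent of $\phi$. Now let $\phi\to\chi_{\{x\}}$ pointwise on $X$, with $0\le\phi\le1$. Dominated convergence gives $\mu(\{x\})=K(x)\nu(\{x\})$. The last assertion follows from \eqref{point}, since $1-p/p^*=sp/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrosio}
V.~Ambrosio, \emph{Fractional $p\&q$ Laplacian problems in $\R^N$ with critical growth}, arXiv:1801.10449.

\bibitem{BB}
L.~Baldelli and F.~Bernini, \emph{Qualitative properties of the fractional magnetic $p$-Laplacian and applications to critical quasilinear problems}, arXiv:2603.06089.

\bibitem{BTW}
A.~K. Ben-Naoum, C.~Troestler and M.~Willem, \emph{Extrema problems with critical Sobolev exponents on unbounded domains}, Nonlinear Anal. \textbf{26} (1996), 823--833.

\bibitem{BCS}
G.~Bianchi, J.~Chabrowski and A.~Szulkin, \emph{On symmetric solutions of an elliptic equation with a nonlinearity involving critical Sobolev exponent}, Nonlinear Anal. \textbf{25} (1995), 41--59.

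\bibitem{BGV}
L.~Brasco, D.~G\'omez-Castro and J.~L. V\'azquez, \emph{Characterisation of homogeneous fractional Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:2007.08000.

\bibitem{BL}
H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BN}
H.~Brezis and L.~Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CSS}
M.~L.~M. Carvalho, J.~R. Santos Jr. and H.~W.~G. Silva, \emph{Elliptic problems involving a diffusion operator of vectorial $p\&q$-Laplacian type}, arXiv:2610.10838.

\bibitem{Chabrowski}
J.~Chabrowski, \emph{Concentration-compactness principle at infinity and semilinear elliptic equations involving critical and subcritical Sobolev exponents}, Calc. Var. Partial Differential Equations \textbf{3} (1995), 493--512.

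\bibitem{FBSS}
J.~Fern\'andez Bonder, N.~Saintier and A.~Silva, \emph{The concentration-compactness principle for fractional order Sobolev spaces in unbounded domains and applications to the generalized fractional Brezis--Nirenberg problem}, NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018); arXiv:1802.09322.

\bibitem{HK}
K.~Ho and Y.-H. Kim, \emph{The concentration-compactness principles for $W^{s,p(\cdot,\cdot)}(\R^N)$ and application}, arXiv:1909.09379.

\bibitem{Lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201.

\bibitem{MS}
S.~Mosconi and M.~Squassina, \emph{Nonlocal problems at nearly critical growth}, Nonlinear Anal. \textbf{136} (2016), 84--101.

\bibitem{PP}
G.~Palatucci and A.~Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 799--829.

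\bibitem{Willem}
M.~Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
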